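\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\mC}{\mathfrak C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\nbc}{\mathrm{NBC}}
\newcommand{\vx}{\mathrm{vx}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\ires}{\operatorname{IRes}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
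\title[A residue theorem for $q$-series]{A residue theorem for $q$-series of
toric arrangements and the quasimodularity of Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper studies the modular behavior of series such as
\begin{equation}\label{eq:g2}
\sum_{m,n>0}\frac{q^{6m+10n}}
{\bigl([m]\,[n]\,[m+n]\,[m+2n]\,[m+3n]\,[2m+3n]\bigr)^2},
\qquad [j]=1-q^j .
\end{equation}
The six linear forms in the denominator are the positive coroots of $G_2$.
Every simple Lie algebra $\g$ has a family of such \emph{$q$-zeta values},
and their leading terms as $q\to1$ are Witten's zeta values \cite{Wit}.

These series arise in four-dimensional gauge theory. A theory of class
$\mathcal S$ is specified by a Lie algebra and a surface with punctures, each
labeled by a nilpotent orbit. Its \emph{Schur index} is a sum over the dominant
weights \cite{GRRY,BPRR}. For a closed surface this sum has the shape
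\eqref{eq:g2}. In genus zero, with all orbits zero, it is the character of one
of the vertex algebras constructed by Arakawa \cite{Ar}.

Nothing in \eqref{eq:g2} suggests a modular transformation law. However, Beem,
Singh and Razamat \cite{BSR} found that large families of indices of small rank
are quasimodular forms of mixed weight, up to a factor made of Dedekind's
$\eta$. Pan and Peelaers \cite{PP} evaluated all indices of type $A_1$ in
closed form, and remarked that the general sum could not be evaluated. Milas
\cite[Conjectures 1.5 and 1.6]{Mil} conjectured that the Weyl-symmetrized
$q$-zeta values of type $A$, and Arakawa's characters, are quasimodular, and
proved this for $\mathfrak{sl}_3$. The best result so far is due to Milas and
van Ittersum \cite{MvI}. They consider the conjecture for an arbitrary simple
Lie algebra and prove it for all the classical ones, using two special classes
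of configurations, of level one and of level two. To our knowledge, no proof
covering the exceptional algebras or arbitrary punctures has been given.

Szenes \cite{Sz} met a similar difficulty in Verlinde's formula, a finite
trigonometric sum whose polynomial nature is hidden. He rewrote the sum as a
combination of iterated residues at the vertices of a toric arrangement. His key
tool is a partial fraction decomposition in which every term keeps the decay of
the original function at imaginary infinity. Our starting point is that this
decay is also what makes a series like \eqref{eq:g2} converge. We can therefore
carry out his argument for infinite sums, with his Todd function replaced by an
elliptic kernel. Each vertex of order $N$ then contributes a quasimodular form
for $\Gamma_1(N)$.

This proves quasimodularity for \emph{every} toric arrangement with torsion
vertices, and in particular settles the conjecture for all simple Lie algebras.
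We also find the exact level of the symmetrized $q$-zeta values. It is the least
common multiple $N_\g$ of the coefficients of the highest coroot:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\g & A_n & B_n,\,C_n,\,D_n & G_2,\,E_6 & F_4,\,E_7 & E_8\\ \hline
N_\g & 1&2&6&12&60
\end{array}
\end{equation}
(with $n\ge2$ for $B_n,C_n$, and $n\ge4$ for $D_n$). Next, we give a closed
formula for the flavored Schur index in every type and genus, with arbitrary
nilpotent orbits at the punctures, and we prove that the unflavored index is
quasimodular up to an $\eta$-quotient. For Arakawa's characters with an even
number of punctures the level is again exactly $N_\g$, so they have level one
only in type $A$. For the other punctured surfaces we obtain only an upper bound
for the level.

Two further debts should be recorded. Logarithmic forms on elliptic arrangements
with prescribed residues, such as our kernel, were constructed by Levin and
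Varchenko \cite{LV}. Eisenstein series of hyperplane arrangements were studied
through residues by Brion and Vergne \cite{BV2}.

We recall iterated residues in \S\ref{sec:ires} and construct the kernel in
\S\ref{sec:kernel}. The residue formula, Theorem~\ref{thm:main}, and the general
quasimodularity statement, Theorem~\ref{thm:qm}, are proved in
\S\ref{sec:main}. The applications, Theorems~\ref{thm:zeta}, \ref{thm:schur} and
\ref{thm:arakawa}, occupy \S\ref{sec:lie}.

\section{Iterated residues}\label{sec:ires}

\subsection{Notation and conventions}
Let $\La$ be a lattice of rank $n$, let $V=\La\otimes\C$, and let
$\La^*\subset V^*_\R\subset V^*$ be the dual lattice. We fix $\tau$ in the upper
half plane and write $e(x)=\exp(2\pi ix)$ and $q^x=e(\tau x)$. An affine
hyperplane in $V$ is \emph{rational} if it is parallel to the kernel of an
element of $\La^*$.

A \emph{frame} is a sequence $\bb=(b_1,\dots,b_n)$ of linearly independent
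elements of $\La^*$; it need not generate $\La^*$. We put
\[ \alpha_\bb=\frac{db_1}{b_1}\wedge\dots\wedge\frac{db_n}{b_n}. \]
The residue along a simple pole $H=\{x=0\}$ is normalized by
$\res_H(\omega\wedge dx/x)=\omega|_H$. When $n=0$ there is one frame, and forms
are numbers.

\subsection{No-broken-circuit bases}
Let $\omega$ be a meromorphic $n$-form near $p\in V$ whose poles lie on finitely
many hyperplanes through $p$. Given a frame $\bb$, put $x_i=b_i(u-p)$ and write
$\omega=F\,dx_1\wedge\dots\wedge dx_n$. The \emph{iterated residue}
$\ires_{\bb,p}\omega$ is the coefficient of $(x_1\cdots x_n)^{-1}$ in the
expansion of $F$ for $|x_n|\ll\dots\ll|x_1|\ll1$. It sees only the homogeneous
term of $F$ of degree $-n$, and it does not change when the $b_i$ are rescaled.
We omit $p$ when $p=0$.

Let $\mC$ be a linearly ordered finite set of rational hyperplanes through $0$.
We represent each of them by a primitive element of $\La^*$. Denote by
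$\nbc(\mC)$ the set of frames $(H_1,\dots,H_n)$ from $\mC$ in which every $H_i$
is the least member of $\mC$ containing $H_i\cap\dots\cap H_n$. We use the
following standard facts.

\begin{prop}[\cite{Sz98,BV1,OT}]\label{prop:nbc}
\emph{1.} For every frame $\ba$ from $\mC$,
\[
\alpha_\ba=\sum_{\bb\in\nbc(\mC)}\ires_\bb(\alpha_\ba)\,\alpha_\bb,\qquad
\ires_\ba=\sum_{\bb\in\nbc(\mC)}\ires_\ba(\alpha_\bb)\,\ires_\bb .
\]
The second identity holds on germs of forms with poles on $\mC$.

\emph{2.} Let $H$ be the last member of $\mC$, and let $\mC|_H$ be the
arrangement cut out on $H$. Represent each member of $\mC|_H$ by the least
member of $\mC$ which cuts it out, and order $\mC|_H$ accordingly. Then
\[ \nbc(\mC)=\nbc(\mC\setminus H)\sqcup\{(\bb',H)\mid\bb'\in\nbc(\mC|_H)\}. \]
\end{prop}

\section{The elliptic kernel}\label{sec:kernel}

\subsection{Kronecker's function}
Let $\theta$ be the odd Jacobi theta function, and put
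$\phi(x,y)=\theta'(0)\theta(y-x)/(\theta(x)\theta(y))$. We recall its classical
properties (see \cite{Zag91}). Its poles are simple and lie along
$x\in\Z+\tau\Z$ and $y\in\Z+\tau\Z$. The residue at $x=0$ is $1$. It has period
$1$ in each variable, and
\begin{equation}\label{eq:phiper}
\phi(x+\tau,y)=e(y)\phi(x,y),\qquad \phi(x,y+\tau)=e(x)\phi(x,y).
\end{equation}
For $|\im x|,|\im y|<\im\tau$ we have
\begin{equation}\label{eq:phiexp}
\phi(x,y)=\pi\cot\pi x-\pi\cot\pi y+4\pi\sum_{j,l\ge1}q^{jl}\sin2\pi(jx-ly).
\end{equation}

\subsection{Logarithmic forms}
A meromorphic $n$-form $\omega$ on $V$ is \emph{logarithmic} if near each point
$p$, taken as the origin, it is a finite sum $\sum F_\bb\alpha_\bb$ with
holomorphic $F_\bb$. Its \emph{principal part} at $p$ is
$\sum F_\bb(p)\alpha_\bb$. This is the term of $\omega$ which is invariant under
dilations about $p$, so it does not depend on the chosen expression.

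For $v\in V^*$, we call $\omega$ \emph{$v$-periodic} if translation by
$\la'+\tau\la$ multiplies it by $e(v(\la))$ for all $\la,\la'\in\La$. We call
$v$ \emph{generic} if $v(\la)\notin\Z+\tau\Z$ for all nonzero $\la\in\La$.

\begin{lem}[cf.\ \cite{LV}]\label{lem:unique}
If $v$ is generic, a $v$-periodic logarithmic form whose principal parts all
vanish is zero.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The form $\omega$ has at
most a simple pole along any rational hyperplane $H$. The form $\res_H\omega$ is
logarithmic. It is periodic for the restriction of $v$ to the direction of $H$,
and this restriction is generic. Its principal parts are residues of those of
$\omega$. Hence $\res_H\omega=0$ for all $H$, and $\omega$ is holomorphic. Its
coefficient is then a Fourier series $\sum_{w\in\La^*}c_we(w(u))$ with
$c_w\bigl(e(\tau w(\la))-e(v(\la))\bigr)=0$ for all $\la\in\La$. As $v$ is
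generic, every $c_w$ vanishes.
\end{proof}

\subsection{The kernel}
Let $\bb$ be a frame, generating a sublattice $L\subset\La^*$ of index $D$. Write
$v=\sum v_ib_i$ for $v\in V^*$. Define
$\Theta_\bb=K_\bb\,db_1\wedge\dots\wedge db_n$, where
\begin{equation}\label{eq:kernel}
K_\bb(u,v;\tau)=\frac1{D^2}\sum_{\delta,\delta'\in\La^*/L}e(-\delta'(u))
\prod_{i=1}^n\phi\bigl(b_i(u),\,v_i+\delta_i+\tau\delta'_i\bigr).
\end{equation}
By \eqref{eq:phiper} the terms do not depend on the representatives
$\delta,\delta'$. For generic $v$, the second arguments of $\phi$ are not in
$\Z+\tau\Z$.

\begin{prop}\label{prop:kernel}
Let $v$ be generic.

\emph{1.} The form $\Theta_\bb$ is logarithmic and $v$-periodic. Its principal
part is $\alpha_\bb$ at the origin, and is zero at every point outside
$\La+\tau\La$.

\emph{2.} Every linear relation among the $\alpha_\bb$ holds among the
$\Theta_\bb$.

\emph{3.} Let $H=\ker b_n$ and $\bb'=(b_1|_H,\dots,b_{n-1}|_H)$. Then
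$\res_H\Theta_\bb=\Theta_{\bb'}$, the latter being formed with $\La\cap H$ and
$v|_H$.

\emph{4.} Let $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\
\gamma_3&\gamma_4\end{smallmatrix}\right)\in SL_2(\Z)$ and
$J=\gamma_3\tau+\gamma_4$. Then
\[ K_\bb(u/J,v/J;\gamma\tau)=J^n\,e(-\gamma_3v(u)/J)\,K_\bb(u,v;\tau). \]
\end{prop}

\begin{proof}
The form is visibly logarithmic, and \eqref{eq:phiper} gives periodicity. Its
principal part can be nonzero only at a point $\la'+\tau\la$ with
$\la,\la'\in L^*$. There it equals
\[ \frac1{D^2}\sum_{\delta,\delta'}
e\bigl(v(\la)+\delta(\la)-\delta'(\la')\bigr)\,\alpha_\bb , \]
which vanishes unless $\la,\la'\in\La$. This proves 1. Parts 2 and 3 now follow
from Lemma~\ref{lem:unique}. For 3, note that a point $\la'+\tau\la$ of
$\La+\tau\La$ lies in $H$ only if $\la$ and $\la'$ do.

For 4, pull back $\Theta_\bb(\,\cdot\,,v/J;\gamma\tau)$ by $u\mapsto u/J$ and
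multiply by $e(\gamma_3v(u)/J)$. Since $\gamma_3\cdot\gamma\tau+1/J=\gamma_1$,
translation by
\[ J(\la'+\gamma\tau\cdot\la)
=(\gamma_4\la'+\gamma_2\la)+\tau(\gamma_3\la'+\gamma_1\la) \]
multiplies the resulting form by $e(v(\gamma_3\la'+\gamma_1\la))$. So this form
has all the properties in 1, and it equals $\Theta_\bb$ by the Lemma.
\end{proof}

\section{The elliptic case of the residue theorem}\label{sec:main}

\subsection{Toric arrangements and their $q$-series}
A \emph{hypertorus} in $T=V/\La$ is a set $\{a(u)\equiv c \bmod\Z\}$, where
$a\in\La^*$ is primitive and $c\in\Q$. A \emph{toric arrangement} $\A$ is a
finite set of hypertori. For $p\in T$, the tangent hyperplanes of those which
contain $p$ form a central arrangement $\A_p$. We call $p$ a \emph{vertex} if
$\bigcap\A_p=\{0\}$. The set $\vx(\A)$ of vertices is finite, and each vertex $p$
has finite order $N_p$ in $T$. We do not distinguish between $p$ and a lift of
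$p$ to $V$.

A \emph{fraction} is an expression
\begin{equation}\label{eq:frac}
\frac{e(w)}{\prod_{j=1}^m(1-e(y_j))},\qquad y_j=a_j+c_j,
\end{equation}
where $w\in\La^*$, $c_j\in\Q$, and the nonzero forms $a_j\in\La^*$ span $V^*$.
The lines $\R a_j$ are its \emph{directions}. Following \cite{Sz}, we call the
fraction \emph{$\mu$-admissible}, for $\mu\in V_\R^*$, if
\begin{equation}\label{eq:window}
\mu+w=\sum_{j=1}^mt_ja_j\quad\text{for some } t_1,\dots,t_m\in(0,1).
\end{equation}
Let $R^\mu_\A$ be the span of the $\mu$-admissible fractions whose denominators
vanish only on $\bigcup\A$. For a function $f$, the set
$\Delta_f=\{\mu\mid f\in R^\mu_\A\}$ is open.

Put $\mu(v)=\im v/\im\tau$. Our object is the series
\begin{equation}\label{eq:Z}
Z^\A_f(v)=\sum_{\la\in\La,\ \tau\la\notin\bigcup\A}e(v(\la))\,f(\tau\la),
\qquad \mu(v)\in\Delta_f .
\end{equation}
Note that $\tau\la$ lies on $\{a\equiv c\}$ exactly when $c\in\Z$ and
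$a(\la)=0$. For an admissible fraction, the terms of \eqref{eq:Z} are bounded by
a constant times
\[ \prod_j|q|^{\min(t_j,1-t_j)\,|a_j(\la)|}. \]
Hence the series converges absolutely and locally uniformly in $(v,\tau)$.

Order $\A$, and define the \emph{contribution} of a vertex $p$ by
\begin{equation}\label{eq:C}
C_p(f;v)=\sum_{\bb\in\nbc(\A_p)}\ires_{\bb,p}\bigl(f\,\Theta_\bb\bigr).
\end{equation}
This is a finite linear combination of products of Laurent coefficients of
$\phi$ in its first variable. In particular it is meromorphic in $v$.

\begin{lem}\label{lem:order}
The contribution $C_p(f;v)$ does not depend on the ordering.
\end{lem}

\begin{proof}
Let $B$ and $B'$ be the sets $\nbc(\A_p)$ for two orderings. By
Propositions~\ref{prop:nbc}.1 and \ref{prop:kernel}.2,
\[
\sum_{\ba\in B'}\ires_{\ba,p}(f\Theta_\ba)
=\sum_{\bb\in B}\ires_{\bb,p}\Bigl(f\sum_{\ba\in B'}\ires_\ba(\alpha_\bb)\Theta_\ba\Bigr)
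=\sum_{\bb\in B}\ires_{\bb,p}(f\Theta_\bb).\qedhere
\]
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $\A$ be a toric arrangement in a torus of dimension $n$. On the open set
$\{v\mid\mu(v)\in\Delta_f\}$ we have the identity of meromorphic functions
\begin{equation}\label{eq:main}
Z_f^\A(v)=(-1)^n\sum_{p\in\vx(\A)}\ \sum_{\bb\in\nbc(\A_p)}
\ires_{\bb,p}\bigl(f\,\Theta_\bb\bigr).
\end{equation}
\end{thm}

\begin{ex}
Let $\La=\Z$, $\A=\{\frac13,-\frac13\}$ and $f=e(u)/(1+e(u)+e(2u))$. The Theorem
gives $Z^\A_f(v)=\bigl(\phi(\frac13,v)-\phi(-\frac13,v)\bigr)/(2\pi\sqrt3)$. At
$v=0$ this reads
\[ \sum_{l\in\Z}\frac{q^l}{1+q^l+q^{2l}}
=\frac13+2\sum_{j,l\ge1}\Bigl(\frac j3\Bigr)q^{jl}. \]
The vertices have order $3$, and the right side is the Eisenstein series of
weight $1$ for $\Gamma_1(3)$.\qed
\end{ex}

\subsection{The proof}
We follow the four steps of \cite[\S4]{Sz}. Call $\mu$ \emph{irrational} if
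$\mu(\la)\notin\Q$ for all nonzero $\la\in\La$. Such $\mu$ are dense, so by
continuity we may assume that $\mu=\mu(v)$ is irrational. Then $v$ is generic.
Irrationality is preserved by restriction to rational subspaces.

\smallskip\noindent\textbf{Step 1.}
Let $\La=\Z$, let $f$ be a $\mu(y)$-admissible fraction with
$y\notin\Z+\tau\Z$, and let $S\subset\Q/\Z$ be the zero set of its denominator.
Integrate $f(x)\phi(x,y)\,dx$ over the boundary of the region
$|\im x|\le(M+\frac12)\im\tau$ in $\C/\Z$. By \eqref{eq:phiper} and
\eqref{eq:window}, the integral tends to $0$ as the integer $M$ tends to
infinity. The residue of $\phi$ at $x=\tau l$ is $e(ly)$. Therefore
\begin{equation}\label{eq:rank1}
\sum_{l\in\Z,\ \tau l\notin S}e(ly)f(\tau l)
=-\sum_{c\in S}\res_{x=c}f(x)\phi(x,y)\,dx .
\end{equation}

\smallskip\noindent\textbf{Step 2.}
For a fraction $f$, let $\A_f$ be the set of components of the zero set of its
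denominator. We prove \eqref{eq:main} when $f$ is an admissible fraction with
exactly $n$ directions and $\A=\A_f$.

Write $f=e(w)\prod_if_i(b_i)$, where $\bb$ is a frame of primitive forms and each
$f_i$ is a fraction in one variable with numerator $1$ and pole set $S_i$. Let
$L$ and $D$ be as in \eqref{eq:kernel}. The frame identifies $L^*$ with $\Z^n$,
and $D^{-1}\sum_\delta e(\delta(\la))$ is the indicator function of $\La$ in
$L^*$. Hence
\[
Z_f^\A(v)=\frac1D\sum_{\delta\in\La^*/L}\prod_{i=1}^n\
\sum_{\tau l\notin S_i}e\bigl(l(v_i+\delta_i+\tau w_i)\bigr)f_i(\tau l).
\]
Each $f_i$ is $(\mu_i+w_i)$-admissible, so \eqref{eq:rank1} gives
\begin{equation}\label{eq:step2}
Z_f^\A(v)=\frac{(-1)^n}D\sum_\delta\prod_{i=1}^n\sum_{c\in S_i}
\res_{x=c}f_i(x)\,\phi(x,v_i+\delta_i+\tau w_i)\,dx .
\end{equation}
On the other side, the vertices lying over a point of $\prod S_i$ form an orbit
of $L^*/\La$. Translation by $\la\in L^*$ multiplies the $(\delta,\delta')$ term
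of $f\Theta_\bb$ by $e((w-\delta')(\la))$. Summing over an orbit therefore
leaves only the terms with $\delta'\equiv w$, multiplied by $D$. With the
representative $\delta'=w$ we recover \eqref{eq:step2}.

\smallskip\noindent\textbf{Step 3.}
The next lemma is the partial fraction decomposition of Szenes
\cite[\S4.3]{Sz}. We include his argument in the form we need.

\begin{lem}\label{lem:pf}
If $\mu$ is irrational, every $\mu$-admissible fraction is a linear combination
of $\mu$-admissible fractions with exactly $n$ directions.
\end{lem}

\begin{proof}
For $l>0$ we have
\[
\frac1{1-e(y)}=\sum_{j=0}^{l-1}\frac{e(jy)}{1-e(ly)},\qquad
\frac1{1-e(y)}=-\frac{e(-y)}{1-e(-y)} .
\]
These identities change a coefficient $t$ in \eqref{eq:window} to $(t+j)/l$ and
to $1-t$, respectively. So we may replace any $y_j$ by a nonzero integer multiple
without losing admissibility.

Number the directions once and for all. Suppose that more than $n$ of them occur
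in a fraction. Choose a minimal dependent set of directions, and discard the one
with the smallest number. Choose factors $y_1,\dots,y_k$, one in each of the
remaining directions. After passing to multiples, we may assume that the linear
part $a_0$ of $y_0=-(y_1+\dots+y_k)$ spans the discarded direction.

We can choose $t_1,\dots,t_k$ in \eqref{eq:window} to be distinct. Otherwise some
$t_i-t_j$ would vanish on an open subset of a fiber of the surjection
$t\mapsto\sum t_la_l$. It would then factor through this surjection, and we would
have $(\mu+w)(\la)=0$ for a nonzero $\la\in\La$, contrary to irrationality.
Relabel so that $t_1<\dots<t_k$. A telescoping sum gives
\[
\frac1{\prod_{j=1}^k(1-e(y_j))}
=-\sum_{i=1}^k\frac{e(y_0+\dots+y_{i-1})}{\prod_{0\le j\le k,\,j\ne i}(1-e(y_j))}.
\]
Substitute this into the fraction. Every new term is admissible, because
\[
\sum_{j=1}^kt_ja_j+\sum_{j=0}^{i-1}a_j
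=(1-t_i)a_0+\sum_{j=1}^{i-1}(1+t_j-t_i)a_j+\sum_{j=i+1}^k(t_j-t_i)a_j .
\]
In each term one factor has been traded for a factor whose direction has a
smaller number, and the directions still span. Hence the process terminates.
\end{proof}

\noindent\textbf{Step 4.}
We use induction on $n$, the case $n=0$ being trivial. Let $E(\A,f)$ be the
difference of the two sides of \eqref{eq:main}. We claim that if $f$ is an
admissible fraction, $\A\supset\A_f$ and $H\in\A\setminus\A_f$, then
\begin{equation}\label{eq:del}
E(\A,f)=E(\A\setminus H,f).
\end{equation}
By Lemma~\ref{lem:order} we may order $\A$ with $H$ last. By
Proposition~\ref{prop:nbc}.2, adding $H$ to $\A\setminus H$ changes the right
side of \eqref{eq:main} by
\begin{equation}\label{eq:change}
(-1)^n\sum_{p\in\vx(\A)\cap H}\ \sum_{\bb'\in\nbc(\A_p|_H)}
\ires_{\bb',p}\bigl(f|_H\,\res_H\Theta_{(\bb',H)}\bigr).
\end{equation}
Here we used that $f$ has no pole along $H$, and that the kernel has at most a
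simple pole there.

Suppose that $0\notin H$. Then the kernel has no pole along $H$, so
\eqref{eq:change} vanishes. Also $H$ contains no point $\tau\la$, so the left
side of \eqref{eq:main} is unchanged.

Suppose that $0\in H$. Then $H$ is a torus, and the components of its
intersections with the other hypertori form a toric arrangement $\A|_H$ with
vertex set $\vx(\A)\cap H$. The left side changes by
$-Z^{\A|_H}_{f|_H}(v|_H)$. The factors of $f$ parallel to $H$ restrict to nonzero
constants, so restricting \eqref{eq:window} shows that
$f|_H\in R^{\mu|_H}_{\A|_H}$. By Proposition~\ref{prop:kernel}.3 and the
inductive hypothesis, \eqref{eq:change} also equals
$-Z^{\A|_H}_{f|_H}(v|_H)$. This proves \eqref{eq:del}.

By linearity it remains to treat one admissible fraction $f$ with
$\A\supset\A_f$. Write $f=\sum c_if_i$ as in Lemma~\ref{lem:pf}, and let $\B$ be
the union of $\A$ and the $\A_{f_i}$. By \eqref{eq:del} and Step 2,
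\[ E(\A,f)=E(\B,f)=\sum c_iE(\B,f_i)=\sum c_iE(\A_{f_i},f_i)=0 . \]
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Quasimodularity}
For a congruence subgroup $\Gamma$, let $\QM(\Gamma)$ be the ring generated by
$E_2$ and the holomorphic modular forms for $\Gamma$. It is graded by weight, and
we allow sums of different weights. We write $\QM_{\le k}(\Gamma)$ for the part
of weight at most $k$.

We use the following criterion (\cite{KZ}, \cite[\S5.3]{Zag08}). Let
$F=F_0,F_1,\dots,F_l$ be holomorphic functions of $\tau$ which are
$O(1+(\im\tau)^{-A})$ for some $A$. Suppose that
\begin{equation}\label{eq:qmlaw}
J^{-k}F(\gamma\tau)=\sum_jF_j(\tau)(\gamma_3/J)^j
\quad\text{for all }\gamma\in\Gamma .
\end{equation}
Then $F$ lies in $\QM(\Gamma)$ and has weight $k$; it is zero if $k<0$.
Conversely, every element of weight $k$ satisfies \eqref{eq:qmlaw} with
$F_j\in\QM(\Gamma)$.

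Near a vertex $p$ we can write $f(p+u)=\sum_{l\le m_p}f_{p,l}(u)$, where
$f_{p,l}$ is a homogeneous rational function of degree $-l$. We call $m_p$ the
\emph{pole order} at $p$.

\begin{thm}\label{thm:qm}
Let $\A$ be a toric arrangement, let $f\in R^0_\A$, and let $P$ be a homogeneous
polynomial of degree $d$ on $V$. Then
\[
\sum_{\la\in\La,\ \tau\la\notin\bigcup\A}P(\la)f(\tau\la)=\sum_{p\in\vx(\A)}z_p,
\qquad z_p\in\QM_{\le m_p+d}(\Gamma_1(N_p)).
\]
\end{thm}

\begin{proof}
Consider those $\xi\in V^*$ whose coordinates in every frame from $\A$ are
nonzero. Their $d$th powers span the homogeneous polynomials of degree $d$, so we
may take $P=(2\pi i\xi)^d/d!$. The sum is then the coefficient of $t^d$ in
$Z^\A_f(t\xi)$. Formula \eqref{eq:main} applies for small $t\neq0$. We let $z_p$
be the coefficient of $t^d$ in the Laurent series $(-1)^nC_p(f;t\xi)$.

Fix $p$ and $\bb$, put $x_i=b_i(u)$, and expand
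\[
K_\bb(p+u,t\xi;\tau)=\sum_{\nu_i\ge-1,\ j\ge-n}k_{\nu,j}(\tau)\,x^\nu t^j .
\]
Choose representatives in \eqref{eq:kernel} with $0\le\delta'_i<1$. Then
\eqref{eq:phiexp} shows that each $k_{\nu,j}$ is a power series in $q^{1/D}$ with
polynomially bounded coefficients. So it satisfies the growth condition.

Let $\gamma\in\Gamma_1(N_p)$. Then $Jp=p+(\gamma_4-1)p+\tau\gamma_3p$, and both
$(\gamma_4-1)p$ and $\gamma_3p$ lie in $\La$. Apply
Proposition~\ref{prop:kernel}.4 at the point $Jp+u$, and use $v$-periodicity. The
factors $e(\pm\gamma_3v(p))$ cancel, and we get the identity of meromorphic
functions
\[
K_\bb(p+u/J,v/J;\gamma\tau)=J^ne(-\gamma_3v(u)/J)\,K_\bb(p+u,v;\tau).
\]
Comparing coefficients gives \eqref{eq:qmlaw} for $k_{\nu,j}$, with weight
$n+|\nu|+j$, where $|\nu|=\sum\nu_i$.

Finally, $\ires_\bb(f_{p,l}\,x^\nu dx)$ is independent of $\tau$ and vanishes
unless $n+|\nu|=l$. So $f_{p,l}$ contributes to $z_p$ a finite combination of
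forms $k_{\nu,d}$ of weight $l+d$.
\end{proof}

\begin{rem}\label{rem:local}
For fixed $\xi$ and $d$, the proof shows that the component of $z_p$ of weight
$l+d$ depends only on $p$, $\A_p$ and $f_{p,l}$, and is linear in $f_{p,l}$.
\end{rem}

\section{The conjectures of Milas and the Schur index}\label{sec:lie}

\subsection{Preliminaries and $q$-zeta values}
Let $\g$ be a simple Lie algebra of rank $n$ with Weyl group $W$. We specialize
our notation as follows.
\begin{itemize}
\item $\La$ is the weight lattice, and $\La_{++}$ is the set of strictly dominant
weights. Thus $\La^*$ is the coroot lattice and $V^*$ is the Cartan subalgebra.
\item $\Phi$ is the set of positive coroots. The half-sums of the positive roots
and coroots are $\rho$ and $\rho^\vee$.
\item $\A$ consists of the hypertori $\{a\equiv0\}$, $a\in\Phi$. We put
$\Phi_p=\{a\in\Phi\mid a(p)\in\Z\}$.
\end{itemize}

The hyperplanes $a(u)\in\Z$ are the mirrors of an affine Weyl group. Hence every
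vertex is $W$-conjugate in $T$ to a vertex of the fundamental alcove. These are
$0$ and the points $\la_i/n_i$, where the $\la_i$ are the fundamental weights and
the $n_i$ are the coefficients of the highest coroot. The point $\la_i/n_i$ has
order $n_i$. So the least common multiple of the $N_p$ is the number $N_\g$ of
\eqref{eq:table}.

Choose positive integers $k_a=k_{-a}$ for $a\in\Phi$. The symmetrized $q$-zeta
value is
\[
\zeta_\g(k)=\sum_{w\in W}\ \sum_{\la\in\La_{++}}\ \prod_{a\in\Phi}
\left(\frac{q^{a(\la)}}{(1-q^{a(\la)})^2}\right)^{k_{wa}} .
\]
When all $k_a$ are equal, the sum over $W$ only contributes a factor $|W|$. Put
$m_p=2\sum_{a\in\Phi_p}k_a$.

\begin{thm}\label{thm:zeta}
For every simple Lie algebra $\g$ and every $k$,
\[
\zeta_\g(k)\in\sum_{p\in\vx(\A)}\QM_{\le m_p}(\Gamma_1(N_p))
\subset\QM(\Gamma_1(N_\g)).
\]
Moreover, $\zeta_\g(k)\in\QM(\Gamma(M))$ only if $N_\g$ divides $M$.
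\end{thm}

For classical $\g$, quasimodularity is the theorem of \cite{MvI}.

The first assertion follows from Theorem~\ref{thm:qm}. Indeed, the factors are
even functions of $a(\la)$, so
\[
\zeta_\g(k)=\pm Z_f^\A(0),\qquad f=\prod_{a\in\Phi}(2\sin\pi a)^{-2k_a}.
\]
Up to sign, $f$ is a $0$-admissible fraction with all $t_j=\frac12$. We prove the
second assertion in \S\ref{sec:level}.

\begin{ex}
The series \eqref{eq:g2} is the sum of three quasimodular forms, of levels
$1,2,3$ and of weights at most $12,4,6$. For $E_8$ with all $k_a=1$ there are six
summands, of levels $1,\dots,6$ and of weights at most $240,128,78,58,40,38$.\qed
\end{ex}

\begin{ex}
For $B_2$ take $\La=\Z^2$, $\Phi=\{x,y,x+y,x-y\}$ and all $k_a=1$. The vertices
are $0$ and $p=(\frac12,\frac12)$. The only frame at $p$ is
$\bb=(x+y,x-y)$, and \eqref{eq:kernel} gives
\[
K_\bb(p+u,v)=-K_\bb(u,v)+\frac12\prod_{i=1}^2\phi(b_i(u),v_i)
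+\frac12\prod_{i=1}^2\phi(b_i(u),v_i+\tfrac12).
\]
The first two terms contribute forms of level one. Modulo such forms, the last
term gives the second line of
\begin{align*}
20160\,\zeta_\g(k)={}&\sum_{j\ge1}\bigl(\sigma_7(j)-63\sigma_5(j)+1659\sigma_3(j)
+(1763-3360j)\sigma_1(j)\bigr)q^j\\
&+210\sum_{j\ge1}\bigl(4\sigma_3(j)+5\sigma_1(j)\bigr)q^{2j}.
\end{align*}
Here $\sigma_l$ is the divisor sum. The first line has level one and weight at
most $8$. It is determined by the known value $\pi^8/302400$ of the Witten sum
and by the expansion $\zeta_\g(k)/8=q^7+4q^8+12q^9+\cdots$. The next
coefficient, $31$, provides a check.\qed
\end{ex}

\begin{rem}
For non-simply-laced $\g$ one may prefer to replace $a$ by $d_aa$, where the
$d_a$ divide a fixed integer $d$. Theorem~\ref{thm:qm} applies equally. If $p$ is
a new vertex then $dp$ is an old one, so the level divides $dN_\g$.
\end{rem}

\subsection{The exact level}\label{sec:level}
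We detect the level from the behavior at the cusps $1/c$. For an integer $c>0$
and $\eps>0$, put
\begin{equation}\label{eq:cusp}
\gamma=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
\tau=-\frac1c+\frac i{c^2\eps},\quad\text{so that}\quad
\gamma\tau=\frac1c+i\eps,\quad J=\frac i{c\eps}.
\end{equation}
Let $m$ be even, and let $F^{(m)}$ be the component of weight $m$ of
$F\in\QM(\Gamma(M))$. Define
\[ \ell^m_c(F)=\lim_{\eps\to0}\,(ic\eps)^mF^{(m)}(1/c+i\eps). \]
Write $F^{(m)}=\sum G_jE_2^j$ with modular $G_j$. Since
$J^{-2}E_2(\gamma\tau)\to1$, the limit is the sum of the constant terms of the
$G_j|\gamma$. It therefore depends only on $c$ modulo $M$. If $F$ has weight at
most $m$, we may replace $F^{(m)}$ by $F$ in the limit.

Write $Z^\A_f(0)=\sum z_p$ as in the proof of Theorem~\ref{thm:qm}.

\begin{lem}\label{lem:cusp}
The number $\ell_c^{m_p}(z_p)$ is positive if $N_p$ divides $c$, and is zero
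otherwise.
\end{lem}

\begin{proof}
The leading term of $f$ at $p$ is $\kappa_ph_p$, where
\begin{equation}\label{eq:lead}
h_p=\prod_{a\in\Phi_p}(2\pi a)^{-2k_a},\qquad
\kappa_p=\prod_{a\in\Phi\setminus\Phi_p}(2\sin\pi a(p))^{-2k_a}>0 .
\end{equation}
We construct another series in which $p$ is the dominant vertex. Let
$\beta_1,\dots,\beta_n$ be the simple elements of the positive system $\Phi_p$,
and let $L$ be the lattice they generate. The set
$\Xi=\La^*\cap\sum_i[-\frac12,\frac12)\beta_i$ represents $\La^*/L$. Put
\[
\chi(u)=\frac1{|\Xi|}\sum_{w\in\Xi}e(w(u-p)),\qquad
f'=\chi\prod_{a\in\Phi_p}(2\sin\pi a)^{-2k_a}.
\]
On the finite group $L^*/\La$, the function $\chi$ is the indicator of $p$. Let
$\A'\subset\A$ be the arrangement given by $\Phi_p$. Then $f'\in R^0_{\A'}$,
since \eqref{eq:window} holds for each term with $t_j\in[\frac14,\frac34]$.

At $p$ we have $\A'_p=\A_p$, and $f'$ has leading term $h_p$. At any other vertex
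of $\A'$, either $\chi$ vanishes or one of the sines does not, so the pole order
is less than $m_p$. By Theorem~\ref{thm:qm} and Remark~\ref{rem:local}, the form
$Z^{\A'}_{f'}(0)$ has weight at most $m_p$, and its component of weight $m_p$ is
that of $z_p/\kappa_p$. Thus
\[
\frac{\ell_c^{m_p}(z_p)}{\kappa_p}=\lim_{\eps\to0}\sum_\la
\chi\Bigl(\frac\la c+i\eps\la\Bigr)\prod_{a\in\Phi_p}
\left(\frac{ic\eps}{2\sin\pi a(\la/c+i\eps\la)}\right)^{2k_a},
\]
where $\la$ runs over the weights on which no $a\in\Phi_p$ vanishes.

The factor $\chi$ is bounded by $\prod_j\exp(\pi\eps|\beta_j(\la)|)$. We have
$|\sin(x+iy)|\ge\sinh|y|$, and $e^y(y/\sinh y)^{2k_a}$ is bounded for $y>0$. So
the terms are $O(\prod_j\beta_j(\la)^{-2})$ uniformly in $\eps$, and we may pass
to the limit term by term. A term tends to $\chi(\la/c)h_p(\la/c)$ if
$\la/c\in L^*$, and to $0$ otherwise. The limit is therefore the sum of the
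positive numbers $h_p(\la/c)$ over those $\la$ with $\la/c\in p+\La$. Such $\la$
exist exactly when $cp\in\La$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:zeta}]
Suppose that $Z_f^\A(0)\in\QM(\Gamma(M))$ and $N_\g\nmid M$. Choose a prime power
$\varpi$ dividing $N_\g$ but not $M$, and put
\begin{equation}\label{eq:X}
X=\{p\in\vx(\A): \varpi\mid N_p\},\quad m=\max_{p\in X}m_p,\quad
c_0=\operatorname{lcm}\bigl(M,\,(N_p)_{p\notin X}\bigr).
\end{equation}
The set $X$ is nonempty, and $\varpi\nmid c_0$. The functional
$\ell^m_{c_0N_\g}-\ell^m_{c_0}$ kills $Z^\A_f(0)$. It also kills $z_p$ if
$p\notin X$ or if $m_p<m$. By Lemma~\ref{lem:cusp} it is positive on each of the
remaining $z_p$. This is a contradiction.
\end{proof}

\subsection{Schur indices of class $\mathcal S$}
A \emph{puncture} is given by an $\mathfrak{sl}_2$-triple
$(\mathsf e,h,\mathsf f)$ in $\g$, possibly zero, with $h\in\La^*$ dominant. Its
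\emph{flavor} is an element $x\in V^*_\R$ commuting with the triple. Put
$y=x+\tau h/2$. For $\la\in\La_{++}$, let $\chi_\la(y)$ be the trace of
$\exp(2\pi iy)$ on the irreducible module of highest weight $\la-\rho$. Define
\[
\mathcal K(h,x)=\prod_{l\ge1}\det\bigl(1-q^l\exp(2\pi i\operatorname{ad}y)
\bigm|\g^{\mathsf e}\bigr)^{-1},\qquad
\psi_\la(h,x)=\mathcal K(h,x)\chi_\la(y).
\]
For a surface of genus $g$ with $s\ge0$ punctures, put $r=2g-2+s$ and
\begin{equation}\label{eq:index}
\mathcal I=\sum_{\la\in\La_{++}}\psi_\la(2\rho^\vee,0)^{-r}
\prod_{j=1}^s\psi_\la(h_j,x_j).
\end{equation}
For simply laced $\g$ this is the Schur index \cite{GRRY,BPRR}. We take it as a
definition for all $\g$. We assume that
\begin{equation}\label{eq:good}
r\rho^\vee-\tfrac12\textstyle\sum_jh_j\quad
\text{has a positive coefficient at every simple coroot.}
\end{equation}
This says precisely that the orders in $q$ of the unflavored terms of
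\eqref{eq:index} tend to infinity. It implies $r\geq1$.

Let $\mathcal D(y)=\prod_{\alpha>0}2i\sin\pi\alpha(y)$ be the Weyl denominator, a
product over the positive roots, and let
$f_r=\prod_{a\in\Phi}(1-e(a))^{-r}$. For $l=0,1$, let $d_l(h)$ be the
multiplicity of the eigenvalue $l$ of $\operatorname{ad}h$, and put
$d_l=\sum_jd_l(h_j)$.

\begin{thm}\label{thm:schur}
Assume \eqref{eq:good}.

\emph{1.} The flavored index is
\begin{multline*}
\mathcal I=\frac{q^{-r\rho^\vee(\rho)}(q;q)_\infty^{nr}}{|W|}
\prod_{j=1}^s\frac{\mathcal K(h_j,x_j)}{\mathcal D(y_j)}\\
\times\sum_{w_1,\dots,w_s\in W}\sgn(w_1\cdots w_s)\,
Z^\A_{f_r}\Bigl(r\tau\rho^\vee+\sum_jw_jy_j\Bigr),
\end{multline*}
where $Z^\A_{f_r}$ is the finite sum \eqref{eq:main}. Apparent singularities are
removed by taking limits in the $y_j$.

\emph{2.} If all $x_j=0$, then up to a rational power of $q$,
\[ \mathcal I=\eta(\tau)^{nr-d_0+d_1}\,\eta(\tau/2)^{-d_1}\,F(\tau), \]
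where $F(2\tau)\in\QM(\Gamma_1(2N_\g))$ has weight at most
$r|\Phi|+(d_0-sn)/2$. If moreover $d_1=0$ and
$r\rho^\vee-\frac12\sum h_j\in\La^*$, then $F(\tau)\in\QM(\Gamma_1(N_\g))$.
\end{thm}

\begin{proof}
Decompose $\g$ under a triple. A summand of spin $j$ contributes
$\prod_{l\ge1}(1-q^{j+l})$ to $\mathcal K(h,0)^{-1}$. The positive eigenvalues of
$h/2$ on it are $j,j-1,\dots$. There are $d_0(h)$ summands of integer spin and
$d_1(h)$ others. Hence
\begin{equation}\label{eq:K}
\mathcal K(h,0)\prod_{\alpha(h)>0}\bigl(1-q^{\alpha(h)/2}\bigr)^{-1}
=(q;q)_\infty^{-d_0(h)}\,(q^{1/2};q)_\infty^{-d_1(h)} .
\end{equation}
For $h=2\rho^\vee$, this and the product formula for the principal
specialization of $\chi_\la$ give
\[
\psi_\la(2\rho^\vee,0)^{-r}
=q^{-r\rho^\vee(\rho)}(q;q)_\infty^{nr}\,q^{r\rho^\vee(\la)}f_r(\tau\la).
\]
Under $\la\mapsto w\la$ the right side is multiplied by $\sgn(w)^r$. The product
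of the $s$ Weyl numerators is multiplied by $\sgn(w)^s$, and $r\equiv s\bmod 2$.
So the sum over $\La_{++}$ is $1/|W|$ times the sum over all regular weights.

To obtain 1, it remains to check that $f_r$ is admissible for each
\[ \mu=r\rho^\vee+\tfrac12\textstyle\sum_jw_jh_j . \]
This means that $\frac12\sum w_jh_j$ is interior to the $W$-invariant polytope
$\sum_{a\in\Phi}[-\frac r2,\frac r2]a$. On dominant vectors $\la$ the support
function of this polytope is $r\rho^\vee(\la)$. For dominant $\la\ne0$ and all
$w_j$ we have
$\frac12\sum(w_jh_j)(\la)\le\frac12\sum h_j(\la)<r\rho^\vee(\la)$ by
\eqref{eq:good}. This proves 1.

Letting $y\to\tau h/2$ in Weyl's formula, we get
\[
\chi_\la(\tau h/2)=\frac{\sum_{w\in W}\sgn(w)P_h(w\la)\,q^{h(w\la)/2}}
{\prod_{\alpha(h)>0}\bigl(q^{\alpha(h)/4}-q^{-\alpha(h)/4}\bigr)}.
\]
Here $P_h$ is a constant times the product of the $(d_0(h)-n)/2$ positive coroots
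of the centralizer of $h$. With \eqref{eq:K} this produces the stated
$\eta$-quotient. The remaining factor $F$ is a linear combination of sums
$\sum P(\la)q^{\mu(\la)}f_r(\tau\la)$ over the regular weights, with $\mu$ as
above and $\deg P=(d_0-sn)/2$.

We have $2\mu\in\La^*$, so $e(2\mu(u))f_r(2u)$ is a $0$-admissible fraction. If
$p$ is a vertex of its arrangement, then $2p\in\vx(\A)$, and the pole order at
$p$ is at most $r|\Phi|$. Theorem~\ref{thm:qm} now gives the assertion about
$F(2\tau)$. If $d_1=0$, each $h_j/2$ is a coweight, so
$w_jh_j/2\equiv-h_j/2$ modulo $\La^*$. The last hypothesis then gives
$\mu\in\La^*$, and we apply Theorem~\ref{thm:qm} to $e(\mu)f_r$ itself.
\end{proof}

In type $A$, part 2 says that $F$ is always quasimodular for $\Gamma^0(2)$.

\subsection{Arakawa's characters}
Take $g=0$, $s\ge3$ and all $h_j=x_j=0$, so that $r=s-2$. By the character
formula and central charge given in \cite[\S1]{Ar}, the normalized character of
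Arakawa's vertex algebra with $s$ punctures is $\eta^{nr-s\dim\g}F_s$, where
\[
F_s=\sum_{\la\in\La_{++}}P(\la)\,q^{r\rho^\vee(\la)}f_r(\tau\la),\qquad
P(\la)=\prod_{a\in\Phi}\Bigl(\frac{a(\la)}{a(\rho)}\Bigr)^s .
\]
By Theorem~\ref{thm:schur}, $F_s$ is quasimodular for every $\g$ and $s\ge3$.

\begin{thm}\label{thm:arakawa}
Let $s\ge4$ be even. Then $F_s\in\QM(\Gamma_1(N_\g))$, and
$F_s\in\QM(\Gamma(M))$ only if $N_\g$ divides $M$.
\end{thm}

For the proof, let $\iota(\nu)$ be the coefficient of $e(\nu)$ in the expansion
of $f_r$ in the $e(a)$, $a\in\Phi$. This is a vector partition function, and we
recall its description from \cite{BVvp,SzV}. Let $\mathfrak c$ be a chamber of
the cone generated by $\Phi$, that is, a component of the complement of the cones
generated by fewer than $n$ elements of $\Phi$. Then for
$\nu\in\La^*\cap(\mathfrak c-\sum_{a\in\Phi}[0,r]a)$,
\begin{equation}\label{eq:vpf}
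\iota(\nu)=\sum_{p\in\vx(\A)}e(-\nu(p))\,Q_{\mathfrak c,p}(\nu).
\end{equation}
Here $Q_{\mathfrak c,p}$ is a polynomial of degree at most $m_p-n$, where
$m_p=r|\Phi_p|$. Its term of that degree agrees on $\mathfrak c$ with
\[ T_p(\nu)\prod_{a\in\Phi\setminus\Phi_p}(1-e(a(p)))^{-r}. \]
The function $T_p$ is the density of the convolution of the Lebesgue measures on
the rays $\R_{\ge0}a$, $a\in\Phi_p$, each taken $r$ times. For $r\ge2$ it is
continuous and nonnegative, and it is positive inside the cone generated by
$\Phi_p$.

\begin{proof}[Proof of Theorem~\ref{thm:arakawa}]
Since $r$ is even, $r\rho^\vee\in\La^*$, and Theorem~\ref{thm:schur} gives the
first assertion. Put $f=e(r\rho^\vee)f_r$ and $d=\deg P$.

For real $x$ and for $y$ in the open dominant chamber $V_+$, we have
\[
|P(y)f(x+iy)|\le\mathrm{const}\prod_{a\in\Phi}\frac{a(y)^{s}}{(\sinh\pi a(y))^{r}}.
\]
As $s>r$, the right side is bounded and decays exponentially. Hence
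$\eps^{n+d}F_s(1/c+i\eps)$ is a combination of convergent Riemann sums, one for
each class $\la_0\in\La/c\La$. Its limit as $\eps\to0$ is
\[
c^{-n}\sum_{\la_0}\int_{V_+}P(y)f(\la_0/c+iy)\,dy=c^{-n-d}B(c),
\]
where
\[
B(c)=\sum_\mu\iota(c\mu-r\rho^\vee)\,I(\mu),\qquad
I(\mu)=\int_{V_+}P(y)e^{-2\pi\mu(y)}dy>0 .
\]
Here $\mu$ runs over the points of $\La^*$ interior to the cone generated by
$\Phi$. The series $B(c)$ has nonnegative terms and converges.

Suppose that $F_s\in\QM(\Gamma(M))$ and that $M$ divides $c$. Apply
\eqref{eq:qmlaw} and \eqref{eq:cusp} to each weight component. Up to an
exponentially small error as $\eps\to0$, we find that $F_s(1/c+i\eps)$ is a
fixed Laurent polynomial in $c$ and $\eps$. Therefore $B$ is given by a single
Laurent polynomial on the positive multiples of $M$.

For each $\mu$, choose a chamber whose closure contains it. Since $r\rho^\vee$ is
interior to $\sum[0,r]a$, formula \eqref{eq:vpf} applies to $c\mu-r\rho^\vee$ for
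all $c\ge1$. It gives
\[
\iota(c\mu-r\rho^\vee)=\sum_pe(-c\mu(p))
\Bigl((-1)^{(r|\Phi|-m_p)/2}\kappa_pT_p(\mu)\,c^{m_p-n}+\cdots\Bigr).
\]
The dots stand for a polynomial in $c$ of lower degree, and $\kappa_p>0$ is given
by \eqref{eq:lead} with all $k_a=r/2$. On each residue class of $c$ modulo
$N_\g$, the terms of $B(c)$ are thus polynomials of bounded degree. By Lagrange
interpolation we may sum them coefficient by coefficient.

Now assume that $N_\g\nmid M$, and take $X$, $m$ and $c_0$ as in \eqref{eq:X}.
The polynomials which give $B(c)$ for $c\equiv0$ and for $c\equiv c_0$ modulo
$c_0N_\g$ must be equal. The vertices outside $X$ cancel in their difference. Up
to sign, the coefficient of $c^{m-n}$ in the difference has real part
\[
\sum_\mu I(\mu)\sum_{p\in X,\ m_p=m}\kappa_pT_p(\mu)
\bigl(1-\cos2\pi c_0\mu(p)\bigr).
\]
All the terms are nonnegative. For $p\in X$ we have $c_0p\notin\La$, and the
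interior of the cone generated by $\Phi_p$ meets every class of
$\La^*/N_\g\La^*$. So some term is positive, a contradiction.
\end{proof}

\begin{rem}
No other power of $\eta$ brings the level down to one. If $\eta^jF_s$ has level
one, the exponents of $q$ force $24\mid j$. The group $SL_2(\Z)$ acts on
$\QM(\Gamma(N_\g))$ by ring automorphisms fixing $E_2$ and $\eta^{24}$, with
invariant ring $\QM(SL_2(\Z))$. So $F_s$ itself has level one. Thus
\cite[Conjecture 1.6]{Mil}, read with level one and for arbitrary $\g$, holds
exactly in type $A$, and it holds for every $\g$ at level $N_\g$.
\end{rem}

\end{document}
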